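\documentclass[centertags,12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}

\newcommand{\cC}{\mathcal C}
\newcommand{\cH}{\mathcal H}
\newcommand{\cX}{\mathcal X}
\newcommand{\cY}{\mathcal Y}
\newcommand{\K}{\mathbb K}
\newcommand{\FF}{\mathbb F}
\newcommand{\dd}{\mathrm d}
\newcommand{\Aut}{\mathrm{Aut}}
\newcommand{\Gal}{\mathrm{Gal}}
\newcommand{\PGU}{\mathrm{PGU}}
\newcommand{\GU}{\mathrm{GU}}

\begin{document}

\title[Automorphisms of a family of maximal curves]{An elementary determination of the automorphism groups of the Tafazolian--Teher\'an-Herrera--Torres curves}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Montanucci, Tizziotti and Zini determined the automorphism groups of the maximal curves $\cY_{n,s}$ and $\cX_{a,b,n,s}$, two families of subcovers of the GGS curve. We give a short proof that treats both families at once and uses nothing deeper than the Riemann--Roch theorem. It also removes a congruence hypothesis from the result on $\cX_{a,b,n,s}$.
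\end{abstract}

\maketitle

{\bf Keywords:} maximal curve, GK curve, automorphism group, Weierstrass semigroup.

{\bf MSC 2020:} 14H37, 11G20, 14H55

\section{Introduction}

A curve of genus $g$ over $\FF_{q^2}$ is \emph{maximal} when it has $q^2+1+2gq$ rational points, the most that the Hasse--Weil bound permits. The basic example is the Hermitian curve $\cH_q\colon Y^{q+1}=X^q+X$, and its subcovers supply many more. The first maximal curves shown not to arise in this way were the GK curves of Giulietti and Korchm\'aros \cite{GK}. Garcia, G\"uneri and Stichtenoth \cite{GGS} extended that construction to the GGS curves, and Tafazolian, Teher\'an-Herrera and Torres \cite{TTT} found further examples among the following subcovers of the GGS curves.

Let $q=p^a$ with $p$ prime, let $n\ge3$ be odd, and let $s$ divide $m=(q^n+1)/(q+1)$. Let $b$ divide $a$, put $\bar q=p^b$, and fix $c\in\FF_{q^2}$ with $c^{q-1}=-1$. The $\FF_{q^{2n}}$-maximal curves of \cite{TTT} are
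\[
\cY_{n,s}\colon\begin{cases}Z^{m/s}=Y^{q^2}-Y\\ Y^{q+1}=X^q+X\end{cases}
\qquad
\cX_{a,b,n,s}\colon\begin{cases}Z^{m/s}=Y^{q^2}-Y\\ cY^{q+1}=\mathrm{Tr}_{q/\bar q}(X),\end{cases}
\]
where $\mathrm{Tr}_{q/\bar q}(X)=X+X^{\bar q}+\dots+X^{q/\bar q}$. The GGS curve is $\cY_{n,1}$ and the GK curve is $\cY_{3,1}$.

Their automorphism groups over $\K=\overline{\FF}_p$ were computed by Montanucci, Tizziotti and Zini \cite[Theorems 1.1 and 1.2]{MTZ}. Our purpose is to give a simpler proof of these results, in the form below. Here $C_k$ is cyclic of order $k$, and the groups $E_{\bar q}\le S_{q^3}$ are defined in Section \ref{sec:results}.

\begin{theorem}\label{th:Y}
Let $s\ne m$.
\begin{enumerate}
\item If $3\nmid n$ or $\frac ms\nmid q^2-q+1$, then $\Aut(\cY_{n,s})\cong S_{q^3}\rtimes C_{(q^2-1)m/s}$, of order $q^3(q^2-1)m/s$.
\item If $3\mid n$ and $\frac ms\mid q^2-q+1$, then $\Aut(\cY_{n,s})$ has order $(q^3+1)q^3(q^2-1)m/s$ and has a central subgroup $C_{m/s}$ with quotient $\PGU(3,q)$. If $3\nmid\frac ms$, it is isomorphic to $\PGU(3,q)\times C_{m/s}$. If $3\mid\frac ms$, it has no subgroup isomorphic to $\PGU(3,q)$.
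\end{enumerate}
\end{theorem}

\begin{theorem}\label{th:X}
Let $b<a$ or $s\neq m$. Then
\[
\Aut(\cX_{a,b,n,s})\cong(S_{q^3}/E_{\bar q})\rtimes C_{(q+1)(\bar q-1)m/s},
\]
of order $\frac{q^3}{\bar q}(q+1)(\bar q-1)\frac ms$.
\end{theorem}

These statements differ from those of \cite{MTZ} in two places. For $b=a$, Theorem \ref{th:X} is stated there under the hypothesis $q^2\nmid\frac ms-1$, whereas we exclude only the rational curve. Also, the group in Theorem \ref{th:Y}(2) is written there as $\PGU(3,q)\rtimes C_{m/s}$, which is incorrect when $3\mid\frac ms$. This was pointed out by Tafazolian \cite[Section 8.2]{Taf} in work on odd characteristic. We include a proof for all $q$.

The case $s=1$ was known before \cite{MTZ}. It was settled in \cite{GK} for $n=3$. For $n\ge5$ it was settled by Guralnick, Malmskog and Pries \cite{GMP}, using the classification of finite simple groups, and by G\"uneri, \"Ozdemir and Stichtenoth \cite{GOS}, using Riemann--Roch spaces. The only earlier proof of the general case that we know is the one in \cite{MTZ}. It treats the two families in turn. It relies on higher ramification groups, the vanishing of the $p$-rank, the known automorphism groups of several quotient curves, the short orbits of groups exceeding the Hurwitz bound, and Henn's classification of curves with at least $8g^3$ automorphisms.

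None of these tools is needed here, nor is maximality. The main step is a lower bound for the non-gaps at an unramified point of a covering (Lemma \ref{lem:bound}). Suppose that an automorphism sends the point at infinity to a point with $Z\neq0$. The projections of the curve then bound $m/s$ from both sides, and give $|m/s-q^2|\le1$. This leaves only $(q,m/s)=(2,3)$, which takes a few lines.

Several ingredients come from earlier work. Lemma \ref{lem:bound} extends to arbitrary coverings the argument of \cite[Lemma 3.10]{MTZ}, which uses the projection to the $Z$-line when $m/s$ is large. The order of the divisor class $[P_0-P_\infty]$, which appears in our last step, is used in \cite[Lemma 3.9]{MTZ} to decide whether an involution of $\cH_q$ lifts. Finding a point stabilizer by comparing pole orders is a classical method; see \cite{Sti73}, \cite[Chapter 12]{HKT} and \cite{GMP,GOS}. The lifts of unitary matrices are those of \cite{GK}, in the form used in \cite{Taf}.

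Section \ref{sec:prel} contains the bound and the basic properties of the curves. Both theorems are proved in Section \ref{sec:results}.

\section{Preliminary results}\label{sec:prel}

\subsection{Weierstrass semigroups and coverings}

Curves are projective, irreducible and nonsingular over $\K$. The Weierstrass semigroup $H(P)$ consists of the pole orders at $P$ of the functions regular away from $P$. If a regular differential $\omega$ has $v_P(\omega)=N-1$, then $N\notin H(P)$. Indeed, multiplying $\omega$ by a function with pole divisor $NP$ would give a differential with a single simple pole.

\begin{lemma}\label{lem:bound}
Let $\cC\to\bar\cC$ be a covering of degree $e$ between curves of genera $g$ and $\bar g$. Let $Q\in\cC$ be a totally ramified point such that $(2g-2)Q$ is canonical, and let $P\ne Q$ be an unramified point. Then every positive $N\in H(P)$ satisfies
\[
eN\ge(2g-1)-e(2\bar g-1).
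\]
\end{lemma}

\begin{proof}
Let $\bar P\neq\bar Q$ be the images of $P$ and $Q$, and let $(\omega)=(2g-2)Q$. The divisor $D=(N+2\bar g-1)\bar Q-N\bar P$ has degree $2\bar g-1$, so by Riemann--Roch there is $f\in L(D+\bar P)\setminus L(D)$. The differential $f\omega$ on $\cC$ has order $N-1$ at $P$ and is regular away from $Q$. As $N\in H(P)$, it must have a pole at $Q$. Hence $e(N+2\bar g-1)>2g-2$.
\end{proof}

\subsection{The curves $\cY_{n,s}$ and $\cX_{a,b,n,s}$}

From now on $M=m/s$.

\begin{lemma}\label{lem:arith}
The integer $M$ is odd, and is prime to $q(q-1)$ and to $q^{2j}+1$ for all $j\ge1$. If $M>1$ and $M\mid q^2-q+1$, then $3\mid n$.
\end{lemma}

\begin{proof}
We have $m=1-q+\dots+q^{n-1}\equiv1\pmod{q(q-1)}$, and $q(q-1)$ is even. Modulo a common divisor of $q^n+1$ and $q^{2j}+1$, the number $q^{2jn}$ equals both $1$ and $-1$, so this divisor is at most $2$. Finally, suppose $M\mid q^2-q+1$ and $3\nmid n$. Then $M$ divides $\gcd(q^n+1,q^3+1)=q+1$. Since $m\equiv n$ and $q^2-q+1\equiv3\pmod{q+1}$, it divides $\gcd(n,3)=1$.
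\end{proof}

Let $\cC$ be a curve in either family. Its function field is $F=\K(x,y,z)$ with
\begin{equation}\label{eq:curve}
A(x)=y^{q+1},\qquad z^M=y^{q^2}-y,
\end{equation}
where the polynomial $A$, its degree $r$, and an auxiliary polynomial $B$ are as follows:
\[
\begin{array}{c|ccc}
 & A(X) & r & B(X)\\ \hline
\cY_{n,s} & X^q+X & q & X\\
\cX_{a,b,n,s} & c^{-1}\mathrm{Tr}_{q/\bar q}(X) & q/\bar q & cX-(cX)^{\bar q}.
\end{array}
\]
For $\cY_{n,s}$ we set $\bar q=q$. In both cases $A$ is separable and $\FF_{\bar q}$-linear, and
\begin{equation}\label{eq:AB}
A(B(X))=X^q+X.
\end{equation}
Note that $r=q$ exactly when $\cC=\cY_{n,s}$.

\begin{lemma}\label{lem:curve}
The function $y$ has a single pole $P_\infty$. With $\delta=-v_{P_\infty}$, the following hold.
\begin{enumerate}
\item $\delta(x)=(q+1)M$, $\delta(y)=rM$ and $\delta(z)=rq^2$. The degrees of $F$ over $\K(x,y)$, $\K(y,z)$ and $\K(z)$ are $M$, $r$ and $rq^2$.
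\item The ring of functions regular away from $P_\infty$ is $R=\K[x,y,z]$. It is spanned by the monomials $x^iy^jz^k$ with $i<r$ and $j<q^2$, on which $\delta$ takes distinct values.
\item $(\dd z)=(2g-2)P_\infty$, where the genus $g$ of $\cC$ is given by
\begin{equation}\label{eq:genus}
2g-1=(rq-1)(q+1)M-rq^2.
\end{equation}
\end{enumerate}
\end{lemma}

\begin{proof}
At any pole of $y$ we have $r\delta(x)=(q+1)\delta(y)$ and $M\delta(z)=q^2\delta(y)$. So $rM$ divides $\delta(y)$, while $\delta(y)\le[F:\K(y)]\le rM$. This gives the uniqueness of the pole and (1).

The coordinate ring of the affine model \eqref{eq:curve} is free of rank $rM$ over $\K[Y]$, so it is isomorphic to $R$. The Jacobian determinant of the two equations with respect to $X,Y$ is a nonzero constant. Hence this model is nonsingular, it equals $\cC\setminus\{P_\infty\}$, and $z-z(P)$ is a local parameter at each of its points $P$. The monomials in (2) span $R$ by \eqref{eq:curve}. The number $i(q+1)M+jrM+krq^2$ determines $i$ modulo $r$, and then $j$ modulo $q^2$. This proves (2).

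We have just seen that $(\dd z)$ is supported at $P_\infty$. Differentiating \eqref{eq:curve} gives
\begin{equation}\label{eq:diff}
A'(0)\,\dd x=y^q\,\dd y,\qquad \dd y=-Mz^{M-1}\,\dd z.
\end{equation}
Since $p\nmid\delta(x)$, we get $v_{P_\infty}(\dd z)=-\delta(x)-1+q\delta(y)+(M-1)\delta(z)$, and (3) follows.
\end{proof}

In particular, since $\delta(y)<\delta(x)$, every $f\in R$ satisfies
\begin{equation}\label{eq:small}
\delta(f)<\delta(x)\ \Rightarrow\ f\in\K[y,z],\qquad
\delta(f)<\delta(y)\ \Rightarrow\ f\in\K[z].
\end{equation}
The zeros of $z$ form the set
\[
O=\{(\alpha,\beta,0)\colon\beta\in\FF_{q^2},\ A(\alpha)=\beta^{q+1}\},
\]
which has $rq^2$ points and contains $P_0=(0,0,0)$.

\begin{corollary}\label{cor:bounds}
Let $P\ne P_\infty$ and $0<N\in H(P)$. Then
\begin{itemize}
\item[(a)] $rN\ge(r-1)(q+1)M$;
\item[(b)] $q^2N\ge(q^2-1)M$ if $r=1$;
\item[(c)] $MN\ge(M-1)rq^2$ if $P\notin O$.
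\end{itemize}
\end{corollary}

\begin{proof}
Apply Lemma \ref{lem:bound}, with $Q=P_\infty$, to the subfields $\K(y,z)$, $\K(z)$ and $\K(x,y)$ respectively. The point $P_\infty$ is totally ramified over each, being the only pole of $y$ and of $z$. The point $P$ is unramified because $\dd z$ does not vanish there, and in case (c) neither does $\dd y$, by \eqref{eq:diff}. The fields $\K(y,z)$ and $\K(x,y)$ are themselves of the form \eqref{eq:curve}, with $r=1$ and with $M=1$ respectively, so their genera are also given by \eqref{eq:genus}.
\end{proof}

\section{The automorphism groups of $\cY_{n,s}$ and $\cX_{a,b,n,s}$}\label{sec:results}

Throughout this section we assume that $M>1$ or $1<r<q$. This is exactly the hypothesis of Theorems \ref{th:Y} and \ref{th:X}.

By \eqref{eq:AB}, the $rq^2$ maps
\[
(x,y,z)\mapsto(x+B(\beta^qy)+\alpha,\ y+\beta,\ z),\qquad(\alpha,\beta,0)\in O,
\]
are automorphisms of $\cC$. They fix $z$, so they form the Galois group $S$ of $F/\K(z)$, and $S$ is transitive on $O$. For $\cY_{n,s}$ this group is called $S_{q^3}$. By \eqref{eq:AB} again, the function field of $\cX_{a,b,n,s}$ is the subfield $\K(B(x),y,z)$ of that of $\cY_{n,s}$, with $B$ taken from the second row of the table. This subfield has index $\bar q$ and is fixed by
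\[
E_{\bar q}=\{(x,y,z)\mapsto(x+\varepsilon/c,y,z)\colon\varepsilon\in\FF_{\bar q}\}\le S_{q^3}.
\]
Hence $S\cong S_{q^3}/E_{\bar q}$ for $\cX_{a,b,n,s}$.

The maps
\[
(x,y,z)\mapsto(\mu^{q+1}x,\ \mu y,\ \lambda z),\qquad\mu=\lambda^M,\quad\mu^{(q+1)(\bar q-1)}=1,
\]
form a cyclic group $C\le\Aut(\cC)$ of order $(q+1)(\bar q-1)M$. It acts faithfully on $\K(z)$, so $S$ and $C$ generate a group $G=S\rtimes C$, which fixes $P_\infty$.

\subsection{The stabilizer of $P_\infty$}

\begin{proposition}\label{prop:stab}
The stabilizer of $P_\infty$ in $\Aut(\cC)$ is $G$.
\end{proposition}

\begin{proof}
Let $\sigma$ be an automorphism of $F$ fixing $P_\infty$. It preserves $R$ and $\delta$, so Lemma \ref{lem:curve}(2) determines the shape of $\sigma(x)$, $\sigma(y)$ and $\sigma(z)$.

\smallskip
\emph{Step 1: $\sigma(y)=\mu y+\beta$, and $\sigma(z)=\lambda z$ if $M>1$, for constants $\mu,\beta,\lambda$.}

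Suppose $M<q^2$. Then $\delta(y)<\delta(z)$, so $\sigma(y)=\mu y+\beta$. The differentials $\dd\sigma(z)$ and $\dd z$ have the same divisor, so their ratio is constant. Thus $\sigma$ multiplies $\dd y/\dd z=-Mz^{M-1}$ by a constant, and the claim follows.

Suppose $M>q^2$. Then $\sigma(z)=\lambda(z+\gamma)$ and $\sigma(y)=\mu(y+f)$, where $\gamma\in\K$, $f\in\K[z]$ and $q^2\deg f<M$. By \eqref{eq:curve},
\[
\lambda^M(z+\gamma)^M=\mu^{q^2}(y+z^M+f^{q^2})-\mu(y+f).
\]
The coefficients of $y$ and $z^M$ give $\mu=\mu^{q^2}=\lambda^M$, whence
\[
h:=(z+\gamma)^M-z^M=f^{q^2}-f.
\]
If $\gamma=0$, then $f$ is constant and we are done. Assume $\gamma\ne0$. A monomial with exponent prime to $p$ that occurs in $h$ also occurs in $f$; in particular $z$ occurs in $f$. Take the largest $j\ge0$ such that $z^{q^{2j}}$ occurs in $f$, and put $i=q^{2j+2}$. Then $z^i$ occurs in $h$, so $i<M$ and $p\nmid\binom Mi$. Moreover $i+1\ne M$ by Lemma \ref{lem:arith}. Both $M-i$ and $i+1$ are prime to $p$, and
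\[
\binom M{M-i}=\binom Mi,\qquad(i+1)\binom M{i+1}=(M-i)\binom Mi.
\]
So $z^{M-i}$ and $z^{i+1}$ occur in $h$, hence in $f$. This gives $M+1\le2\deg f<M$, which is absurd.

When $M>1$, substituting the result of this step into $z^M=y^{q^2}-y$ yields
\begin{equation}\label{eq:mu}
\lambda^M=\mu=\mu^{q^2}.
\end{equation}

\emph{Step 2: $\mu^{(q+1)(\bar q-1)}=1$.}

If $r=1$, then $\bar q=q$ and $M>1$, so \eqref{eq:mu} suffices. Let $r>1$. Then $\sigma(x)=\nu x+u$ with $\nu\in\K^*$, $u\in\K[y,z]$ and $\delta(u)<\delta(x)$. By \eqref{eq:curve},
\begin{equation}\label{eq:nu}
A(\nu x)-\nu^rA(x)=(\mu y+\beta)^{q+1}-\nu^ry^{q+1}-A(u).
\end{equation}
The left side is a polynomial in $x$ of degree less than $r$ without constant term. The right side lies in $\K(y,z)$, over which $x$ has degree $r$. So both sides vanish. On the left this gives $\nu=\nu^{\bar q}=\nu^r$, because $X$ and $X^{\bar q}$ occur in $A$. On the right it gives $\mu^{q+1}=\nu^r$, because $\delta(A(u))<r\delta(x)=\delta(y^{q+1})$. Hence $\mu^{q+1}=\nu\in\FF_{\bar q}^*$.

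\smallskip
\emph{Step 3: $\sigma\in G$.}

Composing $\sigma$ with an element of $C$, we may now assume that $\mu=1$, and that $\lambda=1$ if $M>1$. If $M>1$, then $\sigma$ fixes $z$ and lies in $S$. If $M=1$, then $r>1$ and $u\in\K[y]$, and \eqref{eq:nu} and \eqref{eq:AB} give
\[
A\bigl(u-B(\beta^qy)\bigr)=(\beta-\beta^{q^2})y^q+\beta^{q+1}.
\]
For nonconstant $f\in\K[y]$, the polynomial $A(f)$ has at least two nonconstant terms: one of degree $r\deg f$, and one of the least positive degree occurring in $f$. Therefore $\beta^{q^2}=\beta$. So $\sigma$ fixes $z=y^{q^2}-y$, and again $\sigma\in S$.
\end{proof}

\subsection{Lifting the unitary group}

\begin{proposition}\label{prop:lift}
Let $\cC=\cY_{n,s}$ and $q^2-q+1=kM$ with $k$ an integer. Then $\Aut(\cC)$ contains a group $\Gamma$ having a central subgroup $C_M$ with quotient $\PGU(3,q)$. If $3\nmid M$, then $\Gamma\cong\PGU(3,q)\times C_M$. If $3\mid M$, then no subgroup of $\Gamma$ is isomorphic to $\PGU(3,q)$.
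\end{proposition}

\begin{proof}
An exponent in parentheses is applied entrywise. Let $J$ be the antidiagonal matrix with entries $1,-1,1$, so that $\GU(3,q)$ consists of the matrices $U$ over $\FF_{q^2}$ with $U^TJU^{(q)}=J$. Put $v=(x,y,1)^T$ and $w=y^{q^2}-y$. The Hermitian equation reads $v^TJv^{(q)}=0$. It implies $x^{q^2}-x=y^qw$, and hence the cross product identity
\begin{equation}\label{eq:cross}
v^{(q^2)}\times v=w\,(1,-y^q,x^q)^T=w\,Jv^{(q)}.
\end{equation}
For $U\in\GU(3,q)$ write $Uv=\ell v'$ with $v'=(x',y',1)^T$, and put $w'=(y')^{q^2}-y'$. Then $v'$ also satisfies the Hermitian equation, so \eqref{eq:cross} holds for $v'$ and $w'$. On the other hand,
\[
(Uv)^{(q^2)}\times Uv=\det(U)\,(U^T)^{-1}\bigl(v^{(q^2)}\times v\bigr)=\det(U)\,w\,J(Uv)^{(q)}.
\]
Comparing the two gives $w'=\det(U)\,w/\ell^{q^2-q+1}$. So whenever $\rho^M=\det U$, the map
\[
\phi_{U,\rho}\colon(x,y,z)\mapsto(x',\ y',\ \rho z/\ell^k)
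\]
preserves \eqref{eq:curve}. As maps on points, $\phi_{U_1,\rho_1}\circ\phi_{U_2,\rho_2}=\phi_{U_1U_2,\rho_1\rho_2}$. These maps therefore form a group $\Gamma\le\Aut(\cC)$. It induces $\PGU(3,q)$ on $\cH_q$, and the kernel is the central subgroup $C_M=\{\phi_{I,\rho}\colon\rho^M=1\}=\Gal(F/\K(x,y))$.

Note that $kM=(q+1)(q-2)+3$. If $3\nmid M$, we can thus choose $j$ with $jM\equiv1\pmod{q+1}$, and then $k\equiv3j\pmod{q+1}$. The homomorphism $U\mapsto\phi_{U,(\det U)^j}$ is trivial on scalar matrices, so it splits the extension.

If $3\mid M$, then $3\mid q+1$ and $kM\equiv3\pmod 9$, so $3\nmid k$. Let $\zeta$ be a primitive cube root of unity. With respect to an orthonormal basis, $\mathrm{diag}(1,\zeta,\zeta^2)$ and a suitable cyclic permutation matrix are unitary and have commutator $\zeta I$. So $\phi_{\zeta I,1}$, which multiplies $z$ by $\zeta^{-k}\ne1$, is a nontrivial commutator lying in $C_M$. A subgroup $H\cong\PGU(3,q)$ of $\Gamma$ would have trivial center, which forces $\Gamma=H\times C_M$. All commutators would then lie in $H$, a contradiction.
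\end{proof}

\subsection{The orbit of $P_\infty$}

\begin{proposition}\label{prop:orbit}
Suppose that an automorphism of $\cC$ sends $P_\infty$ to a point $P\ne P_\infty$. Then $P\in O$, $\cC=\cY_{n,s}$ and $M\mid q^2-q+1$.
\end{proposition}

\begin{proof}
By Lemma \ref{lem:curve}, the semigroup $H(P)=H(P_\infty)$ contains $rM$ and $rq^2$, and $(2g-2)P$ is canonical.

If $1<r<q$, then $q\ge2r$, and Corollary \ref{cor:bounds}(a) with $N=rM$ gives $r^2\ge(r-1)(2r+1)$, which is false. Hence $r\in\{1,q\}$, and so $M\ge3$.

\smallskip
\emph{Step 1: $P\in O$.}

Suppose not. Take $N=rq^2$ in Corollary \ref{cor:bounds}(a) if $r=q$, or in (b) if $r=1$, and take $N=rM$ in (c). We obtain
\[
M\le\frac{q^4}{q^2-1}<q^2+2,\qquad q^2\le\frac{M^2}{M-1}<M+2.
\]
Thus $M\in\{q^2-1,q^2,q^2+1\}$, and Lemma \ref{lem:arith} leaves only $q=2$, $M=3$. In this case we find $f\in R$ with $\delta(f)\le2g-2$ and $v_P(f)=rM-1$. The regular differential $f\,\dd z$ then contradicts $rM\in H(P)$. Write $P=(\alpha,\beta,\gamma)$, where $\gamma\neq0$ and $\beta\notin\FF_4$.
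\begin{itemize}
\item If $r=1$, then $2g-2=4$. With $t=z+\gamma$, take $f=y+\beta+\gamma^2t$. We have $\delta(f)=4$, and $f=\gamma t^2+t^3+(y+\beta)^4$ has order $2$ at $P$.
\item If $r=2$, then $2g-2=18$, and $\cC$ is a triple cover of the elliptic curve $x^2+x=y^3$, with origin $\bar P_\infty$. This curve has no point of order $2$, since $-(x,y)=(x+1,y)$. Its $3$-torsion points are its nine flexes, which are its $\FF_4$-rational points. So $\bar P=(\alpha,\beta)$ is not a $6$-torsion point, and $\bar Q=[-5]\bar P$ differs from $\bar P$. Take $f\in\K(x,y)$ with divisor $5\bar P+\bar Q-6\bar P_\infty$.
\end{itemize}

\emph{Step 2: $r=q$ and $M\mid q^2-q+1$.}

As $S$ is transitive on $O$, we may assume $P=P_0$. Put $t=x$ if $r=q$, and $t=y$ if $r=1$. By \eqref{eq:curve}, $P_0$ is the only zero of $t$, so $(t)=\delta(t)(P_0-P_\infty)$. The class $[P_0-P_\infty]$ has order exactly $\delta(t)$. Otherwise $t$ would be a power of an element of $R$ with smaller pole order. By \eqref{eq:small} we would get $x\in\K[y,z]$ or $y\in\K[z]$ respectively, against the degrees in Lemma \ref{lem:curve}(1).

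Both $(2g-2)P_0$ and $(2g-2)P_\infty$ are canonical, so $\delta(t)$ divides
\[
2g-2=(rq-1)(q+1)M-(rq^2+1).
\]
If $r=1$, then $\delta(t)=M$ divides $q^2+1$, which Lemma \ref{lem:arith} forbids. So $r=q$, and $\delta(t)=(q+1)M$ divides $q^3+1$.
\end{proof}

\begin{proof}[Proof of Theorems \ref{th:Y} and \ref{th:X}]
In Theorem \ref{th:Y}(1) we have $M\nmid q^2-q+1$, by Lemma \ref{lem:arith}. So in that case, and in Theorem \ref{th:X}, Proposition \ref{prop:orbit} shows that every automorphism fixes $P_\infty$. Then $\Aut(\cC)=G=S\rtimes C$ by Proposition \ref{prop:stab}.

In Theorem \ref{th:Y}(2), the orbit of $P_\infty$ lies in $O\cup\{P_\infty\}$ by Proposition \ref{prop:orbit}. Hence Propositions \ref{prop:stab} and \ref{prop:lift} give
\[
|\Aut(\cC)|\le(q^3+1)\,|G|=(q^3+1)q^3(q^2-1)M=|\Gamma|,
\]
and $\Aut(\cC)=\Gamma$.
\end{proof}

\end{document}
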